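\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\pk}{\mathbb{P}_k}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cost}[1]{\|#1\|_E}

\begin{document}

\title{Restrictions of Hardy spaces to arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every proper open set $\Omega\subset\rn$ and $p=\frac{n}{n+k}$, $k=0,1,2,\dots$, we characterize the elements of $H^p(\Omega)$ which extend to $H^p(\rn)$, and we find the least norm of an extension operator up to constants depending only on $n$ and $p$. We then show that the restrictions of $H^1(\rn)$ to $\Omega$ can be extended linearly if and only if small density of $\Omega^c$ in a cube forces small Hausdorff content in some dimension less than $n$. Linear extension can fail at each of the above exponents, and for $n=1$ we determine exactly when it does. As an application we find all measurable sets from which $BMO$ functions can be extended linearly.
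\end{abstract}
\maketitle

\section{Introduction}

Given a function space on $\rn$ and a subset of $\rn$, one may ask which functions on the subset are restrictions, how large their extensions have to be, and whether the extensions can be chosen linearly. Jones studied these questions for Sobolev spaces \cite{J2} and for $BMO$ \cite{J1} on domains. Wolff described the restrictions of $BMO$ to an arbitrary measurable set (see \cite[Ch.~IV]{GR} and \cite{Ho}), by an argument which does not give a linear extension.

For the Hardy spaces $H^p$, $0<p\le1$, Miyachi \cite{Mi} defined an intrinsic space $H^p(\Omega)$ and gave a condition under which all of its elements extend. Shaabani \cite{Sh} then found all such extension domains (Theorem \ref{shaabani} below). Only the exponents $p=\frac n{n+k}$ impose a condition on $\Omega$. His theorem does not determine the size of the extension operator, and it does not say what extends when the condition fails.

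Our two main results concern arbitrary open sets. Theorem \ref{main1} describes the distributions which extend, gives the optimal norm, and contains the characterization in \cite{Sh}. Theorem \ref{main2} deals with linear operators defined on all the distributions which extend. Such an operator need not exist, and for $p=1$, as well as for $n=1$, we give a necessary and sufficient geometric condition. For $p<1$ and $n\ge2$ we settle this last question only when $\Omega^c$ lies in a line.

Here are the ideas of the proofs. As in \cite{Sh}, moments of order less than $k$ can be cancelled by derivatives of Dirac masses on $\Omega^c$. The moments of order $k$ have to be carried from one dyadic cube to another until they cancel or $\Omega^c$ can absorb them, and the trace norm is governed by the least cost of this transport. The cost is a vector-valued relative of the norm of a Lipschitz free $p$-space \cite{AACD}. On the dual side, the link between Zygmund spaces and Lipschitz maps on a space of cubes goes back to Brudnyi and Shvartsman \cite{BS}.

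To build a linear operator for $p=1$ we work with $BMO$ in one dyadic grid. We replace a function by an average over $\Omega^c$ taken at a delayed scale, control the delay by a maximal function, and then average over grids, following Garnett and Jones \cite{GJ}. Conversely, we test a linear operator on sums of bump functions with random signs. This shows that the density of $\Omega^c$ cannot remain small and nearly constant through many scales.

\section{Notation and Definitions}

Throughout, $\Omega$ is a proper open subset of $\rn$, $E=\Omega^c$, and $p=\frac n{n+k}$ with $k\ge0$ an integer. Functions are real valued. Cubes are half-open with sides parallel to the axes, and $l(Q)$, $x_Q$, $aQ$ denote the side, the center and the concentric dilate of $Q$. We write $\chi_A$ for the indicator of $A$, $b_A$ for the mean of $b$ over $A$, $M$ for the Hardy--Littlewood maximal operator over cubes, and $\pk$ for the polynomials of degree at most $k$. Implicit constants do not depend on $\Omega$ unless we say so. The width of a set is $w(A)=\inf_{|\nu|=1}\sup_{y,z\in A}(y-z)\cdot\nu$, with $w(\emptyset)=0$, and we put
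\[
\theta(Q)=\frac{|E\cap Q|}{|Q|},\qquad t(Q)=\log\frac e{\theta(Q)},\qquad \beta(Q)=\frac{w(E\cap Q)}{l(Q)}.
\]

Let $\Q$ be the standard dyadic grid. Two of its cubes are \emph{adjacent} if their closures meet and their sides differ by a factor of at most $2$. This makes $\Q$ a connected graph, whose distance we call $\rho$. The family $\W$ of Whitney cubes consists of the maximal $Q\in\Q$ with $3Q\subset\Omega$. These cubes partition $\Omega$, touching ones are adjacent, and $7Q$ meets $E$ for each of them. We fix a smooth partition of unity $\{\varphi_Q\}_{Q\in\W}$ on $\Omega$, with $\varphi_Q$ supported in $\frac98Q$, equal to $1$ on $\frac12Q$, and $|\partial^\alpha\varphi_Q|\lesssim l(Q)^{-|\alpha|}$. For $R\in\Q$ we let $\psi_R\ge0$ be a rescaled copy of a fixed smooth bump, supported in $\frac12R$ with integral $1$. If $7R$ meets $E$, we fix $y_R\in E\cap7R$.

Next we recall three facts about $BMO$, whose seminorm we write as $\|\cdot\|_*$. By the John--Nirenberg inequality \cite[Ch.~IV]{St}, $(|b-b_Q|^2)_Q\lesssim\|b\|_*^2$ and
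\begin{equation}\label{JN}
\frac1{|F|}\int_F|b-b_Q|\lesssim\|b\|_*\log\frac{e|Q|}{|F|},\qquad F\subset Q,\quad |F|>0.
\end{equation}
By the theorem of Coifman and Rochberg \cite{CR},
\begin{equation}\label{CR}
\|\log M\chi_A\|_*\lesssim1\quad\text{whenever }|A|>0.
\end{equation}
Finally, $BMO$ is the dual of $H^1$, and $H^1$ is the dual of the closure in $BMO$ of the compactly supported continuous functions \cite{CW}. Hence for $g\in L^1$, with both sides allowed to be infinite,
\begin{equation}\label{dual}
\|g\|_{H^1}\approx\sup\Big\{\int gb:\ b\in L^\infty,\ \|b\|_*\le1\Big\}.
\end{equation}

We now turn to Hardy spaces on $\Omega$. Fix a smooth $\phi$ supported in the unit ball with $\int\phi=1$, and let $\phi_r=r^{-n}\phi(\cdot/r)$.

\begin{definition}
$H^p(\Omega)$ is the space of distributions $f$ on $\Omega$ for which the function $\sup_{0<r<d(x,E)}|\phi_r*f(x)|$ lies in $L^p(\Omega)$, with the $L^p$ quasi-norm of this function. $H^p_r(\Omega)$ is the space of restrictions to $\Omega$ of elements of $H^p=H^p(\rn)$, with the quotient quasi-norm. We denote by $\E_p(\Omega)\in(0,\infty]$ the least constant such that $\|f\|_{H^p_r(\Omega)}\le\E_p(\Omega)\|f\|_{H^p(\Omega)}$ for all $f\in H^p(\Omega)$, and by $\E_p^{\rm lin}(\Omega)$ the infimum of the norms of linear extension operators $H^p(\Omega)\to H^p$.
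\end{definition}

Clearly $\|f\|_{H^p(\Omega)}\le\|f\|_{H^p_r(\Omega)}$. A \emph{$p$-atom} is a function $a$ which vanishes outside a cube $I$, satisfies $|a|\le|I|^{-1/p}$ and annihilates $\pk$. A \emph{$(p,\Omega)$-atom} satisfies the first two conditions with $I\in\W$. Every $F\in H^p$ is a sum $\sum\lambda_ia_i$ of $p$-atoms with $\sum|\lambda_i|^p\lesssim\|F\|_{H^p}^p$ \cite[Ch.~III]{St}. On $\Omega$ we have the following.

\begin{theorem}[Miyachi \cite{Mi}]\label{miyachi}
The $(p,\Omega)$-atoms are uniformly bounded in $H^p(\Omega)$. Every $f\in H^p(\Omega)$ is the sum, as a distribution on $\Omega$, of a series $\sum\lambda_ia_i$ of $p$-atoms and $(p,\Omega)$-atoms with $\sum|\lambda_i|^p\lesssim\|f\|^p_{H^p(\Omega)}$.
\end{theorem}

In our notation, the result which we improve reads as follows.

\begin{theorem}[Shaabani \cite{Sh}]\label{shaabani}
$\E_1(\Omega)$ is finite if and only if $\inf_{Q\in\W}\theta(aQ)>0$ for some $a$. For $k\ge1$, $\E_p(\Omega)$ is finite if and only if $\inf_{Q\in\W}\beta(aQ)>0$ for some $a$. For all other exponents in $(0,1]$ it is always finite. Whenever it is finite, so is $\E_p^{\rm lin}(\Omega)$.
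\end{theorem}

\section{Main results}

Let $V_k$ be the space of homogeneous polynomials of degree $k$ in $\xi\in\rn$, with the norm $|m|=\max_{|\xi|=1}|m(\xi)|$. A \emph{charge} is a family $\mu=(\mu_R)_{R\in\Q}$ in $V_k$. We write $m[R]$ for the charge which equals $m$ at $R$ and vanishes elsewhere. The charge of a distribution $f$ on $\Omega$ is
\[
\mu^f=\sum_{Q\in\W}\frac1{k!}\big\langle f,\ \varphi_Q(x)\,((x-y_Q)\cdot\xi)^k\big\rangle\,[Q].
\]

\begin{definition}
The \emph{elementary charges} are the following.
\begin{itemize}
\item Dipoles: $m([R]-[R'])$, where $R,R'$ are adjacent and $|m|\le1$.
\item Chords, if $k\ge1$: $\frac{(y-z)\cdot\xi}{l(R)}\,q\,[R]$, where $y,z\in E\cap7R$, $q\in V_{k-1}$ and $|q|\le1$.
\item Sinks, if $k=0$: $t(R)^{-1}[R]$, where $\theta(R)>0$.
\item Fans, if $k=0$: $\sum_{Q\in\W,\,Q\subset R}c_Q([Q]-[R])$, where $|c_Q|\le|Q|/|R|$.
\end{itemize}
The \emph{cost} $\cost\mu$ is the infimum of $(\sum|\lambda_i|^p)^{1/p}$ over all representations $\mu=\sum\lambda_i\sigma_i$ with $\sigma_i$ elementary. It is infinite if there is no such representation.
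\end{definition}

Elementary charges are bounded in $\ell^1(\Q;V_k)$. So $\|\mu\|_{\ell^1}\lesssim\cost\mu$, and $\cost\cdot^p$ is countably subadditive.

\begin{theorem}\label{main1}
Let $\Omega\subset\rn$ be any proper open set and $p=\frac n{n+k}$, $k=0,1,2,\dots$. Then $f\in H^p(\Omega)$ extends to $H^p(\rn)$ if and only if $\mu^f$ has finite cost, and
\begin{equation}\label{trace}
\|f\|_{H^p_r(\Omega)}\approx\|f\|_{H^p(\Omega)}+\cost{\mu^f}.
\end{equation}
The optimal norms are given by
\begin{equation}\label{opt}
\E_p(\Omega)\approx\E_p^{\rm lin}(\Omega)\approx\sup_{Q\in\W}\ \sup_{|m|=1}\cost{m[Q]}.
\end{equation}
Moreover:
\begin{itemize}
\item For $p=1$,
\begin{equation}\label{opt1}
\E_1(\Omega)\approx\sup_{Q\in\W}\inf_{a\ge2}\log\frac a{\theta(aQ)}.
\end{equation}
\item For $k\ge1$,
\begin{equation}\label{optk}
\sup_{Q\in\W}\inf_{a\ge2}\Big(\log\frac a{\beta(aQ)}\Big)^{1/p}\lesssim\E_p(\Omega)\lesssim\sup_{Q\in\W}\inf_{a\ge2}\Big((\log a)^{1/p}+\frac1{\beta(aQ)}\Big),
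\end{equation}
and if $n=1$ then $\E_p(\Omega)$ is comparable to the left side.
\end{itemize}
All constants depend only on $n$ and $p$.
\end{theorem}

Asking when \eqref{opt1} and \eqref{optk} are finite gives back the first two statements of Theorem \ref{shaabani}. The lower bound in \eqref{opt1} is implicit in \cite{Sh}, where the upper bound is polynomial in $a$ and $1/\theta$. For $k\ge1$ the test functions of \cite{Sh} give a logarithm to the power $1$ in place of $1/p$.

For $n\ge2$ the right side of \eqref{optk} is attained too. Let $0<\varepsilon<1$, $v_0=0$, $v_i=e_i$ for $1\le i<n$, and $v_n=\varepsilon e_n-e_1$. Let $E$ consist of the sums $\sum_{j\in\mathbb Z}10^jv_{i_j}$ with $i_j=0$ for all large $j$. Changing a single digit shows that $\beta(9Q)\gtrsim\varepsilon$ for $Q\in\W$. Looking at the highest digit where $y,z\in E$ differ, we get $|y_n-z_n|\le2\varepsilon|y-z|$. Now evaluate a representation of $\xi_n^k[Q]$ at $\xi=e_n$ and sum over all cubes. Dipoles contribute $0$ and chords $O(\varepsilon)$, so $\E_p(\Omega)\approx1/\varepsilon$.

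For our second result, let $E^*$ be the set of density points of $E$. Let $\mathcal H^s_\infty(A)$ be the infimum of $\sum l(R_i)^s$ over all countable covers of $A$ by cubes.

\begin{theorem}\label{main2}
Let $\Omega\subset\rn$ be a proper open set. A bounded linear extension operator $H^p_r(\Omega)\to H^p(\rn)$ exists if and only if the following holds.
\begin{itemize}
\item For $p=1$: there are $0<s<n$ and $C_0$ such that for every cube $Q$
\begin{equation}\label{content}
\frac{\mathcal H^s_\infty(E^*\cap Q)}{l(Q)^s}\le C_0\Big(\frac{|E\cap Q|}{|Q|}\Big)^{1/2}.
\end{equation}
\item For $p=\frac n{n+k}$, $k\ge1$, provided that $E$ lies in a line: there is $A>1$ such that for all $y\in E$ and $r>0$,
\begin{equation}\label{gap}
\begin{gathered}
\text{if $E\setminus\{y\}$ meets both $\bar B(y,r)$ and its complement,}\\
\text{then $E$ meets $\bar B(y,Ar)\setminus\bar B(y,r)$.}
\end{gathered}
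\end{equation}
\end{itemize}
\end{theorem}

The exponent $\frac12$ is not important. To construct the operator we only use that the left side of \eqref{content} tends to zero uniformly as $\theta(Q)\to0$.

Condition \eqref{content} is strictly weaker than the condition for $p=1$ in Theorem \ref{shaabani}. For instance, it holds with $s=n-\frac12$ when $E$ is a closed cube. But it can fail. Take unit cubes $Q_j$ centered at $2je_1$, $j\ge2$, and divide $Q_j$ into cubes $R$ of side $2^{-j}$. Let $E_j$ be the union of the closures of the cubes $\frac1jR$, and $E=\bigcup E_j$. Then $\theta(Q_j)=j^{-n}$. Given $s<n$, for large $j$ every cube $I$ satisfies $|E_j\cap I|\le3^nl(I)^s|E_j|$, and so $\mathcal H^s_\infty(E^*\cap Q_j)\ge3^{-n}$.

Likewise \eqref{gap} fails for $E=\{0\}\cup\{2^{-j^2}e_1:j\ge1\}$. Together with Theorem \ref{shaabani}, these examples show that in every dimension, all the spaces $H^p_r(\Omega)$ admit linear extension operators exactly when $n(\frac1p-1)$ is not an integer.

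We construct extensions in the next section, and prove the lower bounds and the necessity in the one after it.

\section{Proof of sufficiency}

We call a distribution $g$ a \emph{block} at the cube $Q$ if it annihilates $\pk$ and $l(Q)^{n+k}g(x_Q+l(Q)\,\cdot)$ is a combination of $O(1)$ terms with coefficients $O(1)$. Each term is supported in a fixed ball $B(0,C)$ and is one of the following: a function bounded by $1$; a distribution $\partial^\alpha\delta_y$ with $|\alpha|<k$; or a product $\varphi a$, where $\|\varphi\|_{C^{k+1}}\le1$ and $a$ is a $p$-atom whose cube lies in that ball. Our first lemma is a variant of one in \cite[Section 4]{Sh}.

\begin{lemma}\label{block}
Every block satisfies $\|g\|_{H^p}\lesssim1$.
\end{lemma}

\begin{proof}
The rescaling preserves the $H^p$ quasi-norm, so we assume it has been done. For an atom $a$ on a cube $I$ of side $r$, Taylor's formula gives $|\int\varphi a\eta|\lesssim r\|\eta\|_{C^{k+1}(I)}$. On $B(0,2C)$ the maximal functions of the three kinds of terms are therefore bounded by multiples of
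\[
1,\qquad|x-y|^{-n-|\alpha|},\qquad r^{-n-k}\chi_{2I}+r|x-x_I|^{-n-k-1}\chi_{(2I)^c}.
\]
These are bounded in $L^p(B(0,2C))$, because $(n+k)p=n$. For $|x|\ge2C$ only the $\phi_u(x-\cdot)$ with $u\ge|x|/2$ matter. Subtracting their Taylor polynomials of degree $k$ at $0$ gives the bound $|x|^{-n-k-1}$, which is in $L^p$ there.
\end{proof}

For a charge $\mu\in\ell^1$ define a tempered distribution by
\[
\langle\Psi\mu,\eta\rangle=\sum_{R\in\Q}\int\psi_R\ \mu_R(\partial)\eta .
\]
The map $\Psi$ is continuous on $\ell^1$, since each term is $O(|\mu_R|\,\|\nabla^k\eta\|_\infty)$. For a distribution $f$ on $\Omega$ and $Q\in\W$ put
\[
A_Qf=\varphi_Qf-\Psi(\mu^f_Q[Q])-\sum_{|\alpha|<k}\frac{\langle f,\varphi_Q(x-y_Q)^\alpha\rangle}{\alpha!}(-\partial)^\alpha\delta_{y_Q}.
\]
Testing on the monomials $(x-y_Q)^\alpha$ shows that $A_Qf$ annihilates $\pk$.

Call a $p$-atom $a$ on $I$ \emph{deep} if $I$ meets $\frac98Q_0$ for some $Q_0\in\W$ with $l(Q_0)\ge16\,l(I)$. Then $I\subset\frac54Q_0$, so every $Q\in\W$ with $\varphi_Qa\ne0$ has $\rho(Q,Q_0)\lesssim1$. For these $Q$, Taylor's formula gives
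\begin{equation}\label{deep}
\Big|\int a\,\varphi_Q\,(x-y_Q)^\alpha\Big|\lesssim l(I)\,l(Q)^{|\alpha|-k-1}\lesssim l(Q)^{|\alpha|-k},\qquad|\alpha|\le k.
\end{equation}

\begin{lemma}\label{local}
For $f\in H^p(\Omega)$ we have $\sum_{Q\in\W}\big(\|A_Qf\|_{H^p}^p+|\mu^f_Q|^p\big)\lesssim\|f\|_{H^p(\Omega)}^p$. In particular $Af=\sum_QA_Qf$ belongs to $H^p$, and $Af=f-\Psi\mu^f$ on $\Omega$.
\end{lemma}

\begin{proof}
By Theorem \ref{miyachi} it suffices to consider an atom $a$ of either kind, on a cube $I$. If $a$ is a deep $p$-atom, there are $O(1)$ nonzero terms, and by \eqref{deep} each $A_Qa$ is a block and $|\mu^a_Q|\lesssim1$. In all other cases the cubes $Q$ with $\varphi_Qa\ne0$ have $l(Q)<16\,l(I)$, so their total measure is $O(|I|)$. For each of them $(|I|/|Q|)^{1/p}A_Qa$ is a block and $|\mu^a_Q|^p\lesssim|Q|/|I|$. Now apply Lemma \ref{block} and sum.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main1}]
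We claim that for each charge $\mu$ of finite cost
\begin{equation}\label{realize}
\text{there is $F\in H^p$ with $F=\Psi\mu$ on $\Omega$ and $\|F\|_{H^p}\lesssim\cost\mu$.}
\end{equation}
Since $\Psi$ is continuous, we may assume that $\mu$ is elementary. For a dipole or a fan, $\Psi\mu$ is itself a block. For a chord, subtract from $\Psi\mu$ the distribution
\[
\eta\mapsto\frac{q(\partial)\eta(y)-q(\partial)\eta(z)}{l(R)}.
\]
It is supported in $E$, and it agrees with $\Psi\mu$ on $\pk$ because $q(\partial)\eta$ is then affine. So the difference is a block. For a sink take $F=t(R)^{-1}(\psi_R-\chi_{E\cap R}/|E\cap R|)$, whose norm is $O(1)$ by \eqref{JN} and \eqref{dual}. This proves the claim.

Applying \eqref{realize} to $\mu^f$ and adding $Af$ gives the upper bound in \eqref{trace}. Next let $\Gamma$ be the supremum in \eqref{opt}, so that $\Gamma\gtrsim1$. If $\Gamma$ is finite, choose $F_{Q,\alpha}$ by \eqref{realize} for each charge $\xi^\alpha[Q]$ with $Q\in\W$, $|\alpha|=k$. Write $\mu^f_Q=\sum_\alpha c_{Q,\alpha}\xi^\alpha$. By Lemma \ref{local},
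\[
f\mapsto Af+\sum_{Q,\alpha}c_{Q,\alpha}F_{Q,\alpha}
\]
is a linear extension operator of norm $O(\Gamma)$. It remains to estimate $\cost{m[Q]}$ for $Q\in\W$, $|m|=1$, in terms of a given $a\ge2$.

Case $p=1$. The cube $aQ$ is covered by at most $2^n$ dyadic cubes of side comparable to $a\,l(Q)$. One of them, $R$, has $\theta(R)\gtrsim\theta(aQ)$, and $\rho(Q,R)\lesssim\log a$. A path of dipoles and the sink at $R$ give $\cost{[Q]}\lesssim\log(a/\theta(aQ))$.

Case $k\ge1$. Move $m$ by $O(\log a)$ dipoles to the ancestor $R$ of $Q$ with $a\le l(R)/l(Q)<2a$. Then $aQ\subset7R$. The convex hull of $\{y-z:y,z\in E\cap aQ\}$ contains the open ball of radius $w=w(E\cap aQ)$ about $0$. So each $\frac w2e_j$ is a convex combination of $n+1$ such differences. Writing $m=\sum\xi_jq_j$, we get $\cost{m[R]}\lesssim1/\beta(aQ)$.

If $n=1$, choose instead $y,z\in E\cap aQ$ with $|y-z|\ge w/2$, and a dyadic interval $R\ni y$ with $|y-z|\le l(R)<2|y-z|$. Then $\cost{m[R]}\lesssim1$ and $\rho(Q,R)\lesssim\log(a/\beta(aQ))$, which gives the stated bound.
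\end{proof}

We turn to Theorem \ref{main2}. In the next three lemmas $E$ may be any measurable set of positive measure satisfying \eqref{content}, and constants may depend on $s$ and $C_0$. We fix a translated dyadic grid in which the ancestors $Q^{(0)}=Q,Q^{(1)},Q^{(2)},\dots$ of each cube exhaust $\rn$. All cubes in these lemmas belong to this grid.

Call $Q$ \emph{thin} if $\theta(Q)<\delta$. Any cube of $\rn$ is covered by $2^n$ grid cubes of less than twice its side. So by \eqref{content} we can fix $\delta\in(0,1)$, independent of the grid, such that for thin $Q$
\begin{equation}\label{cover}
\text{$E\cap Q$ is covered a.e.\ by disjoint $R\subsetneq Q$ with }\sum l(R)^s\le\tfrac12l(Q)^s.
\end{equation}
Let $N_Q(x)$ be the number of thin $R$ with $x\in R\subset Q$, and put
\[
\gamma=2^{n-s},\qquad g_Q=\chi_{E\cap Q}\,\gamma^{N_Q},\qquad W(Q)=(g_Q)_Q.
\]

\begin{lemma}\label{exp}
For every $Q$ we have $\theta(Q)\le W(Q)\le1$.
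\end{lemma}

\begin{proof}
The first inequality is clear. Define $W_j$ like $W$ but with $\min(N_Q,j)$ in place of $N_Q$, and let $Z=\sup_QW_j(Q)\le\gamma^j$. Let $Q$ be thin, and let $R$ be a cube of \eqref{cover} lying $i$ generations below $Q$. On $R$ we have $N_Q\le i+N_R$, and $\gamma^i|R|=|Q|(l(R)/l(Q))^s$. Hence $W_j(Q)\le Z/2$. For a general $Q$, the function $N_Q$ equals $N_R$ on each maximal thin subcube $R$ and vanishes elsewhere. Thus $Z\le\max(1,Z/2)$, that is $Z\le1$. Let $j\to\infty$.
\end{proof}

The following lemma is a substitute for the linear extension of Lipschitz maps on trees \cite{Ma}.

\begin{lemma}\label{lip}
There are probability densities $\kappa_Q$ vanishing outside $E$ such that, for $b\in BMO$, the numbers $u(Q)=\int b\kappa_Q$ satisfy
\[
|u(Q)-u(Q^{(1)})|\lesssim\|b\|_*,\qquad|u(Q)-b_Q|\lesssim t(Q)\|b\|_*.
\]
\end{lemma}

\begin{proof}
Let $\|b\|_*\le1$ and $\lambda(Q)=\min_{j\ge0}\big(j+\lceil t(Q^{(j)})\rceil\big)$. Since $t(Q^{(1)})\le t(Q)+n$, we have $|\lambda(Q)-\lambda(Q^{(1)})|\le n$. Let $\zeta_Q$ be the normalized indicator of $E\cap Q^{(j)}$ for the least minimizing $j$. By \eqref{JN}, $|\int b\zeta_Q-b_Q|\lesssim\lambda(Q)$. Therefore
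\begin{equation}\label{near}
\Big|\int b\,\zeta_{Q^{(j)}}-b_Q\Big|\lesssim\lambda(Q),\qquad0\le j\le\lambda(Q)+n.
\end{equation}
Put $\kappa_Q=\lambda(Q)^{-1}\sum_{0\le j<\lambda(Q)}\zeta_{Q^{(j)}}$. The second estimate follows from \eqref{near} and $\lambda(Q)\le2t(Q)$. For the first, $\kappa_Q-\kappa_{Q^{(1)}}$ is a combination of the densities in \eqref{near}. Its coefficients have sum zero, and their absolute values have sum $O(1/\lambda(Q))$.
\end{proof}

\begin{lemma}\label{dyadic}
For a.e.\ $x\notin E$ there is a cube $\pi(x)$ with the following property. For bounded $b$, the function $Sb$ which equals $b$ on $E$ and $\int b\kappa_{\pi(x)}$ at $x\notin E$ has mean oscillation $O(\|b\|_*)$ on every cube of the grid.
\end{lemma}

\begin{proof}
For $R\subset Q$ let $N(R,Q)$ be the number of thin $R'$ with $R\subsetneq R'\subset Q$. Then $(g_Q)_R=\gamma^{N(R,Q)}W(R)$. Define the delay $h$ and its defect $\Delta$ by
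\[
h(R)=\inf_{Q\supset R}\big(N(R,Q)-\log_\gamma W(Q)\big),\qquad\Delta(R,Q)=h(Q)+N(R,Q)-h(R).
\]
By Lemma \ref{exp}, $0\le h<\infty$. Also $\Delta\ge0$, and $\Delta(R',Q)=\Delta(R',R)+\Delta(R,Q)$ for $R'\subset R\subset Q$. Splitting the infimum which defines $h(R)$ at $Q$, we find
\[
\Delta(R,Q)=\max\Big\{0,\ \max_{R\subset R'\subset Q}\big(h(Q)+\log_\gamma(g_Q)_{R'}\big)\Big\}.
\]
Since $h(Q)\le-\log_\gamma(g_Q)_Q$, it follows that for $x\in R'\subset R\subset Q$
\begin{equation}\label{defect}
0\le\Delta(R',R)\le G_Q(x):=\log_\gamma\sup_{x\in I\subset Q}\frac{(g_Q)_I}{(g_Q)_Q},
\end{equation}
where $G_Q=0$ if $W(Q)=0$. The weak type inequality for the dyadic maximal function gives $|\{x\in Q:G_Q(x)>\lambda\}|\le\gamma^{-\lambda}|Q|$. Hence $(G_Q)_Q\lesssim1$.

Put $\pi R=R^{(\lfloor h(R)\rfloor)}$. For a.e.\ $x\notin E$ all small cubes $R\ni x$ are thin. By \eqref{defect}, as they shrink, $\log_2l(R)+h(R)$ is eventually nonincreasing and bounded below. Its integer part is $\log_2l(\pi R)$. So $\pi R$ is eventually a fixed cube, which we call $\pi(x)$.

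Let $\|b\|_*\le1$ and $v(R)=u(\pi R)$, with $u$ from Lemma \ref{lip}. We need two estimates. First, if $R$ is not thin then $h(R)\le\log_\gamma(1/\delta)$ and $t(R)\lesssim1$, so
\begin{equation}\label{thick}
|v(R)-b_R|\lesssim1.
\end{equation}
Second, let $x\in R'\subset R\subset Q$, and suppose that all cubes strictly between $R'$ and $R$ are thin. Then $\pi R'$ and $\pi R$ are nested, and their generations differ by $\Delta(R',R)+O(1)$. So
\begin{equation}\label{thin}
|v(R')-v(R)|\lesssim1+G_Q(x).
\end{equation}

Now fix $Q$, and let $R_i$ be its maximal subcubes which are not thin. They cover $E\cap Q$ up to a null set. For a.e.\ $x\in Q\setminus\bigcup R_i$, \eqref{thin} gives $|Sb(x)-v(Q)|\lesssim1+G_Q(x)$.

For $x\in R_i$, \eqref{thick} and \eqref{thin} give $|v(Q)-b_{R_i}|\lesssim1+G_Q(x)$. Put $M_i=M((b-b_{R_i})\chi_{R_i})$. For a.e.\ $x\in R_i\cap E$ we have $|Sb(x)-b_{R_i}|\le M_i(x)$. For a.e.\ $x\in R_i\setminus E$ there is a smallest cube $R\ni x$ which is not thin, and $R\subset R_i$. Then $|Sb(x)-b_R|\lesssim1+G_Q(x)$ by the same two estimates, and $|b_R-b_{R_i}|\le M_i(x)$. Altogether
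\[
\int_Q|Sb-v(Q)|\lesssim\int_Q(1+G_Q)+\sum_i\int_{R_i}M_i\lesssim|Q|,
\]
because $\int_{R_i}M_i\lesssim|R_i|$ by the $L^2$ boundedness of $M$ and the John--Nirenberg inequality.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main2}]
Case $p=1$. If $|E|=0$, restriction is an isometry from $H^1$ onto $H^1_r(\Omega)$, and we take its inverse. So let $|E|>0$. We use the random grid whose cubes of side $2^{-j}$ are the standard ones translated by $\sum_{i>j}2^{-i}\omega_i$, with $\omega_i$ independent and uniform in $\{0,1\}^n$. Almost surely the ancestors of each cube exhaust $\rn$. Let $S^\omega$ be the operator of Lemma \ref{dyadic}. Its kernel $\kappa_{\pi(x)}(y)$ is jointly measurable in $(\omega,x,y)$, since it is obtained by countably many operations from $\chi_E$ and the grid cubes containing $x$. Let $\kappa(x,y)$ be its expectation, and $Sb=\mathbb E\,S^\omega b$.

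Given any cube $Q$, let $R$ be the smallest grid cube containing it. The cube $Q$ is covered by at most $2^n$ grid cubes of comparable side inside $R$. Hence the mean oscillation of $S^\omega b$ on $Q$ is $O\big(\|b\|_*(1+\log(l(R)/l(Q)))\big)$. The probability that $l(R)>2^il(Q)$ is $O(2^{-i})$. Taking expectations, we obtain $\|Sb\|_*\lesssim\|b\|_*$ for bounded $b$.

For $f\in L^1(\Omega)$ define $Tf\in L^1(\rn)$ by
\[
Tf=f\ \text{ on }\Omega,\qquad Tf(y)=-\int_\Omega\kappa(x,y)f(x)\,dx\ \text{ for }y\in E.
\]
Suppose $f=F|_\Omega$ with $F\in H^1$, and let $b$ be bounded. Since $b-Sb$ vanishes on $E$,
\[
\int b\,Tf=\int_\Omega f\,(b-Sb)=\int F\,(b-Sb)\lesssim\|F\|_{H^1}\|b\|_*.
\]
By \eqref{dual}, $\|Tf\|_{H^1}\lesssim\|f\|_{H^1_r(\Omega)}$.

Case $k\ge1$. Here constants may depend on the constant in \eqref{gap}. It suffices to find a continuous linear map $\Phi$ from $\ell^1$ to the tempered distributions supported in $E$ such that
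\begin{equation}\label{Phi}
\|(\Psi-\Phi)\sigma\|_{H^p}\lesssim1\quad\text{for all elementary }\sigma.
\end{equation}
Indeed, by Lemma \ref{local} and \eqref{trace}, $Tf=Af+(\Psi-\Phi)\mu^f$ is then the desired operator. If $E$ is a single point, take $\Phi=0$. Otherwise let $v$ be the unit direction of the line. For $y\ne z$ on the line and $q\in V_{k-1}$ put
\begin{equation}\label{divided}
\langle g_{y,z,q},\eta\rangle=\frac{q(\partial)\eta(z)-q(\partial)\eta(y)}{(z-y)\cdot v}.
\end{equation}
This is $O(|q|\,\|\nabla^k\eta\|_\infty)$, and it equals $(v\cdot\partial)q(\partial)\eta$ for $\eta\in\pk$.

For $R\in\Q$ let $y(R)$ be a point of $E$ nearest to $x_R$, and set
\[
r_R=\min\{l(R)+d(x_R,E),\operatorname{diam}E\},\quad i_R=d\big(y(R),E\setminus\{y(R)\}\big),\quad h_R=\max\{r_R,i_R\}.
\]
There is $z(R)\in E$ with $|z(R)-y(R)|\approx h_R$. If $r_R\le4i_R$, take a nearest neighbor of $y(R)$, and otherwise use \eqref{gap} with $r=r_R/4$. Fix a bounded linear map $m\mapsto q(m)$ from $V_k$ to $V_{k-1}$ which is a left inverse of multiplication by $v\cdot\xi$. Define
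\[
\Phi\mu=\sum_Rg_{y(R),z(R),q(\mu_R)}.
\]

If $R,R'$ are adjacent, then $r_R\approx r_{R'}$ and $|y(R)-y(R')|\lesssim r_R$. Either the two points coincide, or $i_R,i_{R'}\le|y(R)-y(R')|$. In both cases $h_R\approx h_{R'}\gtrsim|y(R)-y(R')|$. So for a dipole $\sigma$, both $\Psi\sigma$ and $\Phi\sigma$ are blocks.

A nonzero chord has the form $\sigma=\pm\varepsilon m[R]$, where $m=(v\cdot\xi)q$ and $\varepsilon=|y-z|/l(R)\lesssim1$. Take $R'\in\Q$ containing $y$ with $l(R')\approx|y-z|$. Then $h_{R'}\approx l(R')$, so $(\Psi-\Phi)(m[R'])$ is a block. Also $m[R]-m[R']$ is a sum of $O(1+|\log\varepsilon|)$ dipoles. Hence $\|(\Psi-\Phi)\sigma\|_{H^p}^p\lesssim\varepsilon^p(1+|\log\varepsilon|)\lesssim1$, which proves \eqref{Phi}.
\end{proof}

\section{Proof of necessity}

The main step for Theorem \ref{main1} is to transport the charge of an atom, wherever the atom lies.

\begin{lemma}\label{atom}
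For every $p$-atom $a$ of $\rn$ we have $\cost{\mu^a}\lesssim1$.
\end{lemma}

\begin{proof}
For a function $h$, and $R\in\Q$ such that $7R$ meets $E$, put
\[
\mu(h,R)=\frac1{k!}\Big(\int h(x)((x-y_R)\cdot\xi)^k\,dx\Big)[R].
\]
Thus $\mu^a=\sum_{Q\in\W}\mu(\varphi_Qa,Q)$. If $\rho(R,R')\lesssim1$ and $|\int h\,(x-y_R)^\alpha|\le H\,l(R)^{|\alpha|-k}$ for $|\alpha|\le k$, then
\begin{equation}\label{move}
\cost{\mu(h,R)-\mu(h,R')}\lesssim H.
\end{equation}
To see this, move both charges by dipoles to an ancestor $\tilde R$ of $R$, of bounded order, with $y_R,y_{R'}\in7\tilde R$. If $k=0$ they cancel. If $k\ge1$, the factorization of a difference of $k$-th powers shows that what remains is $\frac{(y_R-y_{R'})\cdot\xi}{l(\tilde R)}q[\tilde R]$ with $|q|\lesssim H$. Note that if $|h|\lesssim1$ and $h$ is supported in $R$, we can take $H^p\approx|R|$.

If $a$ is deep, \eqref{deep} and \eqref{move} let us move all terms to $Q_0$ at cost $O(1)$. There they add up to $\mu(a,Q_0)=0$.

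Suppose $a$ is not deep. After a dilation by a power of $2$, its cube $I$ has $\frac1{32}<l(I)\le\frac1{16}$, and $|a|\lesssim1$. Call the unit dyadic cubes which meet $I$ the \emph{top} cubes. None of them lies in a Whitney cube, so their triples meet $E$. Write $\nu_R=\mu(a\chi_R,R)$. In the rest of the proof only subcubes of top cubes appear as indices of $\nu$. Applying \eqref{move} to the functions $\varphi_{Q'}a\chi_Q$ with $Q,Q'\in\W$, and then to the functions $a\chi_R$ with $R$ top, gives
\[
\Big\|\mu^a-\sum_{Q\in\W}\nu_Q\Big\|_E^p\lesssim1,\qquad\Big\|\sum_{R\text{ top}}\nu_R\Big\|_E^p\lesssim1.
\]
The second estimate uses the vanishing moments of $a$. So it remains to show that
\[
D=\sum_{R\text{ top}}\nu_R-\sum_{Q\in\W}\nu_Q
\]
has cost $O(1)$.

Case $k=0$. Each top cube $R$ contributes to $D$ a bounded multiple of a fan, together with $(\int_{E\cap R}a)[R]$. The latter is zero or a bounded multiple of a sink, since $\theta(R)\le1/t(R)$.

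Case $k\ge1$. Let $\mathcal N$ be the family of dyadic subcubes $R$ of top cubes such that $3R$ meets $E$. Each child of such a cube lies in $\mathcal N$ or in $\W$. Call $R\in\mathcal N$ \emph{porous} if it contains a Whitney cube of side at least $\varepsilon l(R)$, where $\varepsilon\le\frac12$ is a small dimensional constant. Each Whitney cube serves in this way for $O(1)$ cubes, so $\sum_{R\text{ porous}}|R|\lesssim1$.

If $R\in\mathcal N$ is not porous, every point of $R$ is within $O(\varepsilon l(R))$ of $E$. So there are $z_0,\dots,z_n\in E\cap7R$ with $(z_j-z_0)/l(R)$ close to $\frac12e_j$. Using the corresponding chords we get $\cost{m[R]}\lesssim|m|$ for all $m\in V_k$.

By \eqref{move}, the charge
\[
D'=\sum_{R\text{ porous}}\Big(\nu_R-\sum_{R'\text{ child of }R}\nu_{R'}\Big)
\]
has cost $O(1)$, and the series converges absolutely in $\ell^1$. The parent of each Whitney cube is porous. Hence $D-D'$ is a sum of terms $\pm\nu_R$ with $R\in\mathcal N$, where either $R$ is a top cube which is not porous, or exactly one of $R$ and its parent is porous. Each such term can be absorbed at $R$ or at its parent, so $\cost{\nu_R}^p\lesssim|R|$. The sum of these measures is $O(1+\sum_{R\text{ porous}}|R|)=O(1)$.
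\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main1}]
If $F\in H^p$ extends $f$, the atomic decomposition of $F$ and Lemma \ref{atom} give $\cost{\mu^f}\lesssim\|F\|_{H^p}$. This completes the proof of \eqref{trace}. For $Q\in\W$ and $|m|=1$, the function $f=\Psi(m[Q])$ is a bounded multiple of a $(p,\Omega)$-atom, and $\mu^f=m[Q]$. Hence $\cost{m[Q]}\lesssim\E_p(\Omega)\le\E_p^{\rm lin}(\Omega)$, which completes the proof of \eqref{opt}. In particular $\E_p(\Omega)\gtrsim1$, so below we may assume that $\Lambda$ is large. Fix $Q\in\W$.

Case $p=1$. We follow \cite{Sh}, with \eqref{CR} in place of the theorem of Uchiyama used there. Suppose $\theta(aQ)\le ae^{-\Lambda}$ for all $a\ge2$, and take $a=e^{\Lambda/(2n+2)}$. Then $|E\cap aQ|\le e^{-\Lambda/2}|Q|$. As $3Q\subset\Omega$, we get $M\chi_{E\cap aQ}\le e^{-\Lambda/2}$ on $Q$. The function
\[
b(x)=\min\Big\{\log a,\ \log^+\frac{a\,l(Q)}{2|x-x_Q|_\infty},\ -\log M\chi_{E\cap aQ}(x)\Big\}
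\]
has $\|b\|_*\lesssim1$, vanishes a.e.\ on $E$, and equals $\log a$ on $Q$. (The last entry is omitted if $|E\cap aQ|=0$.) Every extension $F\in H^1$ of $\psi_Q|_\Omega$ therefore satisfies $\Lambda\approx\int Fb\lesssim\|F\|_{H^1}$.

Case $k\ge1$. Suppose $\beta(aQ)\le ae^{-\Lambda}$ for all $a\ge2$, and take $L=\lfloor\Lambda/8\rfloor$, $a=2^{L+4}$. If $\rho(R,Q)\le L$, then $7R\subset aQ$ and $l(R)\ge2^{-L}l(Q)$. Let $\nu$ be a direction in which $E\cap aQ$ has least width. Every chord at such an $R$, evaluated at $\xi=\nu$, is at most $2^La^2e^{-\Lambda}\le e^{-\Lambda/2}$ in absolute value.

Let $(\nu\cdot\xi)^k[Q]=\sum\lambda_i\sigma_i$ with $\sigma_i$ elementary. For $0\le j<L$, evaluate at $\nu$ and sum over the cubes with $\rho(R,Q)\le j$. This gives
\[
1\le\sum_{i\in I_j}|\lambda_i|+e^{-\Lambda/2}\sum_i|\lambda_i|,
\]
where $I_j$ indexes the dipoles joining a cube at distance $j$ from $Q$ to one at distance $j+1$. The sets $I_j$ are disjoint. So either $\sum|\lambda_i|\ge\frac12e^{\Lambda/2}$ or $\sum|\lambda_i|^p\ge2^{-p}L$. In both cases $(\sum|\lambda_i|^p)^{1/p}\gtrsim\Lambda^{1/p}$.
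\end{proof}

In the next three lemmas $E$ is any measurable set of positive measure. The first says that an oscillating function is almost invisible to $BMO$ on a set of small density.

\begin{lemma}\label{small}
Let $\mathcal R$ be a finite family of disjoint cubes of side $r$, each with $\theta(R)\le e^{-\tau}$, where $\tau\ge2n\log3$. Let $g$ vanish outside their union, with $|g|\le1$ and Lipschitz constant $O(1/r)$. Then there is a bounded $h$ with $h=g$ a.e.\ on $E$ and $\|h\|_*\lesssim1/\tau$.
\end{lemma}

\begin{proof}
Let $A=E\cap\bigcup_{R\in\mathcal R}R$. If $|A|=0$, take $h=0$. Otherwise put $\psi=(1+\frac2\tau\log M\chi_A)_+$. Then $0\le\psi\le1$, $\psi=1$ a.e.\ on $A$, and $\|\psi\|_*\lesssim1/\tau$ by \eqref{CR}. Take $h=g\psi$.

Every cube $Q$ with $l(Q)\ge r$ has $|A\cap Q|\le3^ne^{-\tau}|Q|\le e^{-\tau/2}|Q|$. So on such a cube, $\psi>0$ only where $M\chi_{A\cap3Q}>e^{-\tau/2}$. The weak type inequality gives $|h|_Q\le\psi_Q\lesssim e^{-\tau/2}\lesssim1/\tau$. If $l(Q)<r$, comparison with a cube of side $r$ gives $\psi_Q\lesssim\tau^{-1}\log(er/l(Q))$. On $Q$ we have
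\[
|h-g(x_Q)\psi_Q|\lesssim|\psi-\psi_Q|+\frac{l(Q)}r\,\psi_Q,
\]
and the mean of the right side is $O(1/\tau)$.
\end{proof}

Let $X_E$ be the space of $BMO$ functions which vanish a.e.\ on $E$. In the next two lemmas we assume that there are $K\ge1$ and a linear map $U:L^\infty\to X_E$ with
\begin{equation}\label{U}
\|Ub\|_*\le K\|b\|_*,\qquad Ub=b\ \text{ for }b\in L^\infty\cap X_E.
\end{equation}
For an arbitrary cube $Q$ and $x\in Q$, let $Q_j(x)$ be the cube containing $x$ after $j$ bisections of $Q$.

\begin{lemma}\label{key}
There are $0<c\le1$ and $B,\tau_0\ge1$, depending only on $n$ and $K$, with the following property. If $\theta(Q)=e^{-\tau}$ with $\tau\ge\tau_0$, and $J=\lceil B\tau\rceil$, then
\[
F=\{x\in Q:\ e^{-2\tau}\le\theta(Q_j(x))\le e^{-\tau/2}\ \text{ for }0\le j\le2J\}
\]
has measure at most $2e^{-c\tau}|Q|$.
\end{lemma}

\begin{proof}
Suppose not. The set $F$ is a union of cubes $P$ of generation $2J$. Write $P_j$ for the ancestor of $P$ of generation $j$. Below, $j$ runs over the $J$ numbers $0,2,\dots,2J-2$. Let $\nu(P)$ be the number of $j$ with $P\subset\frac12P_j$. For a random cube $P$ of generation $2J$ these events are independent, each with probability $2^{-n}$. By Hoeffding's inequality, the cubes with $\nu(P)\le2^{-n-1}J$ have total measure at most $e^{-c_nJ}|Q|$, where $c_n=2\cdot4^{-n-1}$. If $c\le c_n$, this is less than $|F|/2$. Hence
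\begin{equation}\label{many}
\sum_{P\subset F}\frac{|P|}{|F|}\,\nu(P)\ge2^{-n-2}J.
\end{equation}

For each cube $R$ choose $\eta_R$ with $\chi_{\frac12R}\le\eta_R\le\chi_R$ and Lipschitz constant $O(1/l(R))$. For $P\subset F$ put $b^P=\sum_j\eta_{P_j}$. The mean oscillation of $\eta_R$ on a cube $I$ is $O(\min\{l(I)/l(R),|R|/|I|\})$, so $\|b^P\|_*\lesssim1$. Also $(b^P)_P\ge\nu(P)$ and $(b^P)_Q\le2$. Since $Ub^P$ vanishes on $E$ and $\theta(P),\theta(Q)\ge e^{-2\tau}$, \eqref{JN} shows that its means over $P$ and $Q$ are $O(K\tau)$. Let $S=I-U$ and $\ell_P(g)=(Sg)_P-(Sg)_Q$. By linearity
\begin{equation}\label{chain}
\nu(P)\le CK\tau+\sum_j\ell_P(\eta_{P_j}).
\end{equation}

Fix $j$, and let $g=\sum_R\epsilon_R\eta_R$, where $R$ runs over the cubes of generation $j$ which meet $F$ and the $\epsilon_R$ are independent random signs. By \eqref{U}, $Sg$ depends only on the values of $g$ on $E$. So Lemma \ref{small} gives $\|Sg\|_*\lesssim K/\tau$ for every choice of signs, once $\tau_0\ge4n\log3$. Since $\ell_P(\eta_{P_j})=\mathbb E\,[\epsilon_{P_j}\ell_P(g)]$, we obtain from \eqref{JN}
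\[
\sum_{P\subset F}\frac{|P|}{|F|}\,|\ell_P(\eta_{P_j})|\le\mathbb E\,\frac1{|F|}\int_F|Sg-(Sg)_Q|\lesssim\frac K\tau(1+c\tau).
\]
Combining this with \eqref{many} and \eqref{chain} yields
\[
2^{-n-2}J\le CK\tau+CKJ(c+1/\tau),
\]
with $C$ depending only on $n$. Choose $c$ and $\tau_0$ so that $CK(c+1/\tau_0)\le2^{-n-3}$. Then $J\le2^{n+3}CK\tau$, which is false if $B>2^{n+3}CK$.
\end{proof}

\begin{lemma}\label{iterate}
If \eqref{U} holds, then $E$ satisfies \eqref{content}.
\end{lemma}

\begin{proof}
Put $s=n-c/(32B)$, and enlarge $\tau_0$ so that $4e^{-c\tau_0/8}\le1$. Let $\theta(Q)=e^{-\tau}$ with $\tau\ge\tau_0$. Write $L=e^{c\tau/2}$ and $z_R=\theta(R)/\theta(Q)$. Partition $Q$ into the maximal cubes $R$ of generation at most $2J$ with $z_R\notin[1/L,L]$, and the remaining cubes of generation $2J$. The remaining cubes lie in $F$, so their total measure is at most $2L^{-2}|Q|$, and $\sqrt{z_R}\le L^{1/2}$ for them. For the others $\sqrt{z_R}\le L^{-1/2}(1+z_R)$. Since $\sum|R|z_R=|Q|$, we get $\sum|R|\sqrt{z_R}\le4L^{-1/2}|Q|$. Moreover $(l(Q)/l(R))^{n-s}\le2^{2J(n-s)}\le e^{c\tau/8}$. Therefore
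\begin{equation}\label{lyap}
\sum_Rl(R)^s\theta(R)^{1/2}\le4e^{-c\tau/8}\,l(Q)^s\theta(Q)^{1/2}\le l(Q)^s\theta(Q)^{1/2}.
\end{equation}

Now start from any cube $Q$. Discard it if $\theta(Q)=0$, keep it if $\theta(Q)>e^{-\tau_0}$, and otherwise partition it as above and treat each piece in the same way. A density point of $E$ lies in no discarded cube and in only finitely many partitioned ones. So the kept cubes cover $E^*\cap Q$. By \eqref{lyap} they satisfy $\sum l(R)^s\le e^{\tau_0/2}\theta(Q)^{1/2}l(Q)^s$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main2}]
Let $T$ be a bounded linear extension operator on $H^p_r(\Omega)$.

Case $p=1$. If $|E|=0$ then $E^*$ is empty and there is nothing to prove. Otherwise let $U$ be the adjoint of $F\mapsto T(F|_\Omega)$, acting on $BMO$ modulo constants. For each $b$, the function $Ub$ annihilates all atoms which vanish outside $E$. So it is constant a.e.\ on $E$, and we choose the representative in $X_E$. If $b\in X_E$ is bounded, then $\int b\,T(a|_\Omega)=\int ba$ for every atom $a$, and so $Ub=b$. Thus \eqref{U} holds and Lemma \ref{iterate} applies.

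Case $k\ge1$. The operator $PF=F-T(F|_\Omega)$ is a bounded projection of $H^p$ onto the distributions in $H^p$ supported in $E$. Suppose \eqref{gap} fails for a large $A$. After a translation and a dilation, which do not change $\|P\|$, the set $E$ contains $0$ and points $z_1,z_2$ with $0<|z_1|=\varepsilon<1/A$ and $|z_2|=1$, but no point with $\varepsilon<|x|<1$. Put $L=\log(1/\varepsilon)$.

Let $\eta\in C_0^\infty(B(0,1))$ equal $1$ on $B(0,\frac12)$. For $g\in H^p$ supported in $E$, the number
\[
\lambda(g)=\langle g,\eta(x/r)(v\cdot x)^k\rangle
\]
is the same for all $r\in(4\varepsilon,1)$. Hence the nontangential grand maximal function of $g$ is at least a multiple of $|\lambda(g)|\,|x|^{-n-k}$ for $4\varepsilon<|x|<1$. Its $L^p$ quasi-norm is $O(\|g\|_{H^p})$ \cite[Ch.~III]{St}, and so
\[
|\lambda(g)|\lesssim L^{-1/p}\|g\|_{H^p}.
\]
Take $q=(v\cdot\xi)^{k-1}$ and $g=g_{0,z_1,q}-g_{0,z_2,q}$, in the notation of \eqref{divided}. Inserting the points $2^jz_1$, we write $g$ as a sum of $O(L)$ blocks $g_j$. The distribution $g$ is supported in $E$, and $\lambda(g)=k!$. Therefore
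\[
k!=\lambda(Pg)=\sum_j\lambda(Pg_j)\lesssim\|P\|\,L^{1-1/p}.
\]
Since $p<1$, this is impossible when $A$ is large enough.
\end{proof}

\section{Applications}

It was shown in \cite{Sh} that $X_E$ is complemented in $BMO$ when $E^c$ is an extension domain for $H^1$. We can now give the exact condition, which also decides when the extension in Wolff's theorem can be made linear. Let $BMO|_E$ be the space of restrictions to $E$, with the quotient seminorm.

\begin{corollary}
For a measurable set $E\subset\rn$ of positive measure, the following are equivalent.
\begin{enumerate}
\item $E$ satisfies \eqref{content} for some $s<n$ and $C_0$.
\item The functions in $H^1(\rn)$ which vanish outside $E$ form a complemented subspace.
\item $X_E$ is complemented in $BMO(\rn)$.
\item There is a bounded linear extension operator $BMO|_E\to BMO(\rn)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The proof of Theorem \ref{main2} for $p=1$ did not use that $E$ is closed. So (1) gives an operator $T$, and $F\mapsto F-T(F|_{E^c})$ is a projection as in (2).

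Given such a projection $P$, let $U$ be the adjoint of $I-P$. As in the proof of necessity, $U$ maps into $X_E$ and fixes its bounded elements. It fixes all of $X_E$, because the truncations of $b$ converge to $b$ in the weak$^*$ topology. This gives (3).

If $U$ is a bounded projection onto $X_E$, then $b-Ub$ depends only on $b|_E$ and extends it, which gives (4). Finally, if $S$ is as in (4), then $Ub=b-S(b|_E)$ satisfies \eqref{U}, and Lemma \ref{iterate} gives (1).
\end{proof}

In particular, the union of closed cubes constructed after Theorem \ref{main2} is a closed set from which $BMO$ functions cannot be extended by a bounded linear operator.

\end{document}
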